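\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\nsub}[1]{\mathbf{NSub}(#1)}
\begin{document}
\title{Undecidability of commutator calculus in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall's criterion for nilpotence, and Gray's extension of it to semi-abelian categories, are proved by calculating with joins and commutators of normal subobjects. We determine the limits of this method. No algorithm decides whether a given commutator lies in a given join of commutators throughout all algebraically coherent semi-abelian categories. No algorithm decides whether a finite list of commutator conditions is a criterion for nilpotence, even for groups or for finite groups. The commutator identities have no finite basis, either for these categories or for groups. We also prove a four subgroups lemma, which fails in a category of interest, and give an identity for ideals of Lie rings which fails in a finite $2$-group.
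\end{abstract}

\section{Introduction}
By a theorem of P.~Hall \cite{Hall}, a group $G$ with a nilpotent normal subgroup $N$ is nilpotent as soon as $G/[N,N]$ is. J.~R.~A.~Gray \cite{Gray} extended this to algebraically coherent semi-abelian categories \cite{CGV,JMT}, among them the categories of interest of G.~Orzech \cite{Orzech}. His proof is a calculation with normal subobjects which rests on two laws: commutators distribute over joins, and they satisfy the Jacobi identity, that is, the three subgroups lemma. The same laws give the best bound on the nilpotency class (H.~Liu, X.~Xu and J.~Zhang \cite{LXZ}), and they are used by M.~Gran, Gray and V.~Volpe \cite{GGV} to describe central extensions relative to nilpotent objects.

These results raise general questions. Do the two laws, or finitely many others, account for all commutator identities? Can one recognize the valid identities, or the valid criteria for nilpotence? Does an identity for groups always pass to algebraically coherent categories? We answer each question negatively. Our main result (Theorem \ref{main}) is that it is undecidable whether an inclusion
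\[
m\leq m_1\vee\dots\vee m_r
\]
between iterated commutators of normal subobjects holds in all algebraically coherent semi-abelian categories. The inclusion carries no hypotheses, and each variable occurs once in each commutator. For ideals of Lie algebras over $\mathbb{Q}$ the same question is one of finite-dimensional linear algebra. We also show that criteria for nilpotence cannot be recognized even for groups (Theorem \ref{criteria}), and that the identities have no finite basis (Theorem \ref{basis}). Finally, normal subgroups satisfy
\[
[[A,C],[B,D]]\leq [A,B,C,D]\,[B,C,D,A]\,[C,D,A,B]\,[D,A,B,C]
\]
(Theorem \ref{four}), but this does not follow from algebraic coherence (Example \ref{nofour}). Nor do identities pass from Lie rings to groups (Example \ref{lie}). We do not settle whether the identities of groups alone are decidable.

Our approach adds the modular law to Gray's Jacobi commutator semi-lattices. Encoding a group by perspectivities in a frame is a classical device, due for word problems to G.~Hutchinson \cite{Hut} and L.~Lipshitz \cite{Lip}; see also \cite{Freese,HTZ}. Those results concern terms with meets, which our language lacks. The new steps are to obtain the meet relations of a frame from vanishing commutators, to obtain its join relations from the Jacobi identity, and to realize the outcome in a category of interest.

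\section{Modular Jacobi lattices}
This section contains the lattice theory needed in Section \ref{section: main}.

\begin{definition}
A \emph{Jacobi commutator semi-lattice} \cite{Gray} is a join semi-lattice with a commutative binary operation satisfying
\[
x\cdot y\leq y,\quad x\cdot(y\vee z)=(x\cdot y)\vee(x\cdot z),\quad x\cdot(y\cdot z)\leq((x\cdot y)\cdot z)\vee((x\cdot z)\cdot y).
\]
We call it a \emph{modular Jacobi lattice} if it is a bounded modular lattice.
\end{definition}

\emph{Terms} are built from variables, also called letters, by $\vee$ and $\cdot$. A \emph{monomial} is a term without $\vee$, taken up to commutativity. An \emph{identity} is an inequality between terms. A \emph{string} is a finite sequence $s=(\ell_1,\dots,\ell_r)$ of monomials. We put $xs=(\cdots(x\cdot\ell_1)\cdots)\cdot\ell_r$, and write concatenation of strings as juxtaposition. The map $x\mapsto xs$ preserves joins.

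Three elements are \emph{collinear} if each lies below the join of the other two. By the Jacobi identity and commutativity, for all strings $s,s'$ the elements
\begin{equation}\label{line}
x\,s(\ell,\ell')s',\qquad x\,s(\ell',\ell)s',\qquad x\,s(\ell\cdot\ell')s'
\end{equation}
are collinear.

\begin{construction}\label{graph}
Let $\Gamma$ be a finitely presented group, let $F$ be the free group on its generators, and let $w\in F$. On the left module $(\F F)^4$, with basis $e_0,\dots,e_3$, put $\langle\xi,\eta\rangle=\sum_i\xi_i\overline{\eta_i}$, where the bar is the linear extension of $g\mapsto g^{-1}$.

A \emph{labelled graph} is a finite directed graph in which each vertex $p$ has a label $\xi_p\in(\F F)^4$ and each edge has a \emph{gain} in $F$. An edge $e$ from $p$ to $q$ with gain $g$ has the label $\xi_e=\xi_p+g\xi_q$. Vertices and edges are called \emph{cells}.

Let $Z\subseteq F$ consist of $1$, the generators and their inverses, and all initial segments of $w$ and of the relators. Let $T$ consist of the triples $(g,h,k)\in Z^3$ with $gh=k$ in $F$, and the triples $(r,1,1)$ with $r$ a relator. The labelled graph $\G$ has vertices $e_0,\dots,e_3$, labelled by themselves, and for each $t=(g,h,k)\in T$ a vertex $z_t$ labelled $k^{-1}e_1+h^{-1}e_2+e_3$. Its edges are:
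\begin{itemize}
\item $c_{ij}^g$ from $e_i$ to $e_j$ with gain $g$, for $1\leq i<j\leq3$ and $g\in Z$;
\item $z_{t,i}$ from $z_t$ to $e_i$, with gain the $i$th coordinate of the label of $z_t$, for $t\in T$ and $1\leq i\leq3$;
\item $c_{01}$ from $e_0$ to $e_1$, and $\mu_0$ from $e_0$ to $z_{(1,1,1)}$, both with gain $1$.
\end{itemize}
Put $\lambda_0=c_{12}^w$. Let $\Or$ consist of the pairs $(\lambda,\mu)$ of cells with $\langle\xi_\lambda,\xi_\mu\rangle=0$ in $\F F$, together with the pairs $(c_{12}^g,z_t)$ for $t=(g,h,k)\in T$. The latter pairs have pairing $k+gh$. Hence
\begin{equation}\label{pairing}
\langle\xi_\lambda,\xi_\mu\rangle=0\text{ in }\F\Gamma\text{ for }(\lambda,\mu)\in\Or,\qquad\langle\xi_{\lambda_0},\xi_{\mu_0}\rangle=1+w.
\end{equation}
All these data can be computed from the presentation and $w$.
\end{construction}

\begin{lemma}\label{frame}
Let $L$ be a modular lattice with elements $x_\lambda,y_\lambda$ for the cells $\lambda$ of $\G$. Suppose that:
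\begin{enumerate}[(a)]
\item for each edge $e$ with ends $p,q$, the elements $x_p,x_q,x_e$ are collinear, and each of $y_p,y_q,y_e$ lies above the meet of the other two;
\item $x_\lambda\leq y_\mu$ for $(\lambda,\mu)\in\Or$.
\end{enumerate}
If $w=1$ in $\Gamma$, or if $L$ is finite and $w$ is trivial in every finite quotient of $\Gamma$, then $x_{\lambda_0}\leq y_{\mu_0}$.
\end{lemma}
\begin{proof}
Let $R$ be the meet of the $y_p$ over all vertices. By (a), $R\leq y_\mu$ for every cell $\mu$. We may therefore replace each $x_\lambda$ by $x_\lambda\vee R$, which we denote simply by $\lambda$. For $1\leq i\leq3$ and $t=(g,h,k)\in T$ put
\[
A_i=e_0\vee e_i,\qquad d_t=c_{12}^g\vee c_{23}^h\vee c_{13}^k.
\]
We claim that $d_t\wedge A_i=R$. By (b), $d_t$ lies below $y_{e_0}$ and $y_{z_t}$, while $A_i$ lies below $y_{e_j}$ for $j\neq0,i$ and below $y_{z_{t',i}}$ for every $t'\in T$. Applying (a) to $z_{t,i}$ gives $d_t\wedge A_i\leq y_{e_i}$. Applying it to $z_{t',i}$ then gives $d_t\wedge A_i\leq y_{z_{t'}}$. This proves the claim.

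Since $(g,1,g)$ and $(1,g,g)$ belong to $T$, each $c=c_{ij}^g$ lies below some $d_t$. Thus $c\wedge A_i=c\wedge A_j=R$, and $c\vee A_i=c\vee A_j$ by (a). By modularity,
\[
\pi_{ij}^g:[R,A_i]\to[R,A_j],\qquad x\mapsto(x\vee c)\wedge A_j
\]
is an isomorphism, and $x\pi_{ij}^g\vee c=x\vee c$. (We write maps on the right.) For $t=(g,h,k)$ and $x\in[R,A_1]$ it follows that
\[
x\pi_{12}^g\pi_{23}^h\vee d_t=x\vee d_t=x\pi_{13}^k\vee d_t.
\]
Taking the meet with $A_3$ gives $\pi_{12}^g\pi_{23}^h=\pi_{13}^k$.

The triples $(g,1,g)$ and $(1,g,g)$ give $\pi_{13}^g=\pi_{12}^g\pi_{23}^1$ and $\pi_{23}^g=(\pi_{12}^1)^{-1}\pi_{12}^g\pi_{23}^1$. So the automorphisms $\rho(g)=\pi_{12}^g(\pi_{12}^1)^{-1}$ of $[R,A_1]$ satisfy $\rho(g)\rho(h)=\rho(k)$ for all $(g,h,k)\in T$. By the choice of $Z$ and $T$, the map $\rho$ is induced by a homomorphism $\Gamma\to\mathrm{Aut}[R,A_1]$. Either hypothesis on $w$ now gives $\pi_{12}^w=\pi_{12}^1$.

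Put $b=c_{01}$. Then $b\leq A_1$ and $c_{12}^w\leq e_1\vee e_2\leq b\vee A_2$, so
\[
c_{12}^w\leq(b\vee c_{12}^w)\wedge(b\vee A_2)=b\vee b\pi_{12}^w=b\vee b\pi_{12}^1\leq b\vee c_{12}^1.
\]
The label of $\mu_0$ is $e_0+e_1+e_2+e_3$, so $b\vee c_{12}^1\leq y_{\mu_0}$ by (b).
\end{proof}

We next make hypothesis (a) a consequence of the Jacobi identity.

\begin{construction}\label{strings}
Suppose that $F$ has two generators $\sigma_1,\sigma_2$, and put $\sigma_3=1$. First subdivide $\G$. Replace each edge $e$, from $p$ to $q$ with gain $g$, by a path of length at least two. Its first edge, still called $e$, has gain $1$ and leads from $p$ to a new vertex labelled $g\xi_q$; so $\xi_e$ is unchanged. The path continues to $q$ through new vertices labelled $g'\xi_q$, where $g'$ runs through the final segments of $g$. These further edges are called \emph{idle}. They can be directed, and given gains among $\sigma_1,\sigma_2,\sigma_3$, so that their labels are $0$. The resulting graph has no loops or multiple edges.

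Take a \emph{block} of three letters $a,b,c$, and a block of two letters $a_p,b_p$ for each vertex $p$ of the subdivided graph. Put
\[
t_1=(a,b,c),\qquad t_2=(b,c,a),\qquad t_3=(c,a,b).
\]
Let $\mathcal P$ consist of the other three orderings of $a,b,c$ and the three one-term strings $((x\cdot y)\cdot z)$, where $\{x,y,z\}=\{a,b,c\}$. Let $\mathcal Q$ consist of the six strings $(x\cdot y,z)$ and $(z,x\cdot y)$.

For a set $S$ of vertices, let $[S]$ be the concatenation, over all vertices $p$ in a fixed order, of $(b_p,a_p)$ if $p\in S$ and $(a_p,b_p)$ if $p\notin S$. For $q\notin S$, let $[S;q]$ be $[S]$ with $(a_q,b_q)$ replaced by $(a_q\cdot b_q)$. For a vertex $p$, and an edge $e$ from $p$ to $q$ with gain $\sigma_i$, put
\[
s_p=t_3[\{p\}],\qquad s_e=t_i[\{p\};q].
\]
The following strings are called \emph{null}:
\begin{itemize}
\item $s[\{p\}]$, for $s\in\mathcal Q$ and each vertex $p$;
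\item $s[\{p,q\}]$ for $s\in\mathcal P$, and $t_3[\{q\};p]$, for each edge from $p$ to $q$;
\item $s_e$, for each idle edge $e$.
\end{itemize}
\end{construction}

\begin{lemma}\label{collinear}
Give the letters values in a Jacobi commutator semi-lattice $X$. Let $x\in X$, and let $o(x)$ be the join of the $xs$ over all null strings $s$. For each edge $e$ of $\G$ with ends $p,q$, the joins of $xs_p$, $xs_q$ and $xs_e$ with $o(x)$ are collinear.
\end{lemma}
\begin{proof}
Write $s\sim s'$ when $xs\vee o(x)=xs'\vee o(x)$. If one of the three strings in \eqref{line} is null, the other two are equivalent. Consider the chains
\[
(a,b,c),\ (b,a,c),\ (b,c,a)\qquad\text{and}\qquad(a,b,c),\ (a\cdot b,c),\ (c,a\cdot b),\ (c,a,b).
\]
Consecutive strings are completed to a triple as in \eqref{line} by a member of $\mathcal Q$ in the first chain, and by a member of $\mathcal P$ in the second. The same holds after permuting $a,b,c$ cyclically.

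Hence, for an edge $e$ from $p$ to $q$ with gain $\sigma_i$ in the subdivided graph,
\[
t_i[\{p\}]\sim s_p,\qquad t_i[\{p,q\}]\sim t_3[\{p,q\}]\sim s_q.
\]
The strings $t_i[\{p\}]$, $t_i[\{p,q\}]$ and $s_e$ form a triple as in \eqref{line}. This proves the assertion for the subdivided graph. It also shows that the ends of an idle edge have equivalent strings, and the assertion for $\G$ follows.
\end{proof}

Take a second, primed, copy of the letters and strings, and one more letter $v$. Let $\iota_w$ be the identity
\[
v\,s_{\lambda_0}s'_{\mu_0}\leq\bigvee v\,ss'.
\]
The join is over the pairs $(s_\lambda,s'_\mu)$ with $(\lambda,\mu)\in\Or$, and the pairs $(s,s')$ in which one string is null and the other is null or belongs to a cell of $\G$.

\begin{proposition}\label{positive}
If $w=1$ in $\Gamma$, then $\iota_w$ holds in every modular Jacobi lattice.
\end{proposition}
\begin{proof}
Give the letters values in such a lattice $X$, and let $r$ be the right-hand side of $\iota_w$. The lattice $L$ of ideals of $X$ is modular. Let $x_\lambda$ be the ideal generated by $vs_\lambda\vee o(v)$. Let $y_\mu$ be the ideal of all $x$ such that $xs'_\mu\leq r$ and $xs'\leq r$ for every null $s'$. Lemma \ref{collinear}, applied to each copy of the letters, gives hypothesis (a) of Lemma \ref{frame}. The definition of $r$ gives (b). Therefore $vs_{\lambda_0}\in y_{\mu_0}$, as required.
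\end{proof}

We shall need one more family of identities. Call a string of distinct letters a \emph{word}. If two words differ by interchanging adjacent letters $x,y$, their \emph{link} is the string with the single entry $x\cdot y$ in place of those letters. Let $n\geq2$, and put
\[
u_i=(a_1,\dots,a_i,y,a_{i+1},\dots,a_n)\quad(0\leq i\leq n),
\]
\[
u'_0=(z,b_1,b_2),\qquad u'_1=(b_1,z,b_2),\qquad u'_2=(b_1,b_2,z).
\]
Let $l_i$ be the link of $u_{i-1}$ and $u_i$, and $l'_j$ that of $u'_{j-1}$ and $u'_j$. The words $u_iu'_j$ with $i\in\{0,n\}$ or $j\in\{0,2\}$ form a cycle $C_n$ without chords. It has $2n+4$ links, namely $l_iu'_0$, $l_iu'_2$, $u_0l'_j$ and $u_nl'_j$.

\begin{proposition}\label{rectangle}
In every modular Jacobi lattice, $v\,l_nu'_2$ lies below the join $r$ of the elements $vs$, where $s$ runs through the other $2n+3$ links of $C_n$.
\end{proposition}
\begin{proof}
Put $e=vl_n$, $b=\bigvee_{i<n}vl_i$ and $c=vu_0\vee vu_n$. By \eqref{line}, $e\leq b\vee c$. By modularity, $e\leq b\vee c_0$ with $c_0=c\wedge(b\vee e)$. Now $c_0u'_0\leq(b\vee e)u'_0\leq r$ and $c_0l'_j\leq cl'_j\leq r$, so $c_0u'_2\leq r$ by \eqref{line}. Since also $bu'_2\leq r$, we get $eu'_2\leq r$.
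\end{proof}

\section{The main result}\label{section: main}
Let $\C$ be a semi-abelian category \cite{JMT}. For an object $C$, write $\nsub C$ for its lattice of normal subobjects. Subobjects $K,L$ of $C$ commute if their inclusions extend to a morphism $K\times L\to C$. The Huq commutator $[K,L]$ is the least normal subobject modulo which they commute. We use part (b) of Condition 3.1 of \cite{Gray}:

\begin{condition}\label{cond}
For normal subobjects $K,L,M$ of any object:
\begin{enumerate}[(i)]
\item $[K,L\vee M]=[K,L]\vee[K,M]$;
\item $[K,[L,M]]\leq[[K,L],M]\vee[[K,M],L]$.
\end{enumerate}
\end{condition}

\begin{remark}\
\begin{itemize}
\item Every category of interest is semi-abelian and algebraically coherent, and every algebraically coherent semi-abelian category satisfies Condition \ref{cond}; see \cite{CGV} and \cite[Remark 3.2]{Gray}.
\item The lattice $\nsub C$ is isomorphic to the lattice of equivalence relations on $C$. These permute, so it is modular. Under Condition \ref{cond} it is therefore a modular Jacobi lattice, with $K\cdot L=[K,L]$. An identity \emph{holds in} $C$ if it holds in $\nsub C$, and holds in $\C$ if it holds in every object.
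\end{itemize}
\end{remark}

\begin{lemma}\label{interest}
Let $C$ be an $\F$-vector space with a set of bilinear operations, closed under interchanging the arguments. Suppose that for any operations $*$ and $*'$ the map $(x,y,z)\mapsto(x*y)*'z$ is a finite sum of maps of the forms $(x*_1z)*_2y$ and $x*_1(y*_2z)$. Then $C$ generates a category of interest. In it, the commutator of ideals $K,L$ of $C$ is spanned by the products $k*l$ with $k\in K$ and $l\in L$.
\end{lemma}
\begin{proof}
The hypothesis is Orzech's axiom on triple products \cite{Orzech}, and the other axioms follow from bilinearity. The hypothesis also makes the span of the products $k*l$ an ideal. In any quotient of $C$, addition is a homomorphism on the product of the images of $K$ and $L$ exactly when these products vanish.
\end{proof}

Put $M=\F\Gamma$. Let $\beta$ be the bilinear form on $M^4$ for which the vectors $ge_i$, with $g\in\Gamma$, are orthonormal. Then $\beta(m\xi,m'\eta)$ is the coefficient of $1$ in $m\langle\xi,\eta\rangle\overline{m'}$. By \eqref{pairing},
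\begin{equation}\label{orth}
\beta(M\xi_\lambda,M\xi_\mu)=0\ \text{ for }(\lambda,\mu)\in\Or,\qquad\beta(M\xi_{\lambda_0},M\xi_{\mu_0})\neq0\ \text{ if }w\neq1\text{ in }\Gamma.
\end{equation}

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely presented group on two generators, and let $w$ be a word in them.
\begin{enumerate}[(a)]
\item If $w=1$ in $\Gamma$, then $\iota_w$ holds in every semi-abelian category satisfying Condition \ref{cond}.
\item If $w\neq1$ in $\Gamma$, then $\iota_w$ fails in some category of interest.
\end{enumerate}
Consequently no algorithm decides whether an identity holds in all algebraically coherent semi-abelian categories. The same is true for all categories of interest, and for all semi-abelian categories satisfying Condition \ref{cond}.
\end{theorem}
\begin{proof}
Part (a) is Proposition \ref{positive}. The last assertions follow from (a) and (b), since $\iota_w$ is computable from $w$ and there is a finitely presented two-generator group with unsolvable word problem \cite[Chapter IV]{LS}. We prove (b).

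\emph{The algebra.} Let $B$ be a block, primed or unprimed. Let $P_B$ be the commutative $\F$-algebra whose basis consists of the letters of $B$ and the products $x\cdot y$ of two distinct letters, all other products being zero. It acts on the span of the words in $B$, including the empty word, by
\[
u\cdot x=ux,\qquad u\cdot(x\cdot y)=uxy+uyx,
\]
where words with a repeated letter are read as $0$. For a two-letter block let $W_B$ be this span. For a three-letter block, tensor the span with $M$, and let $W_B$ be the quotient in which the part of length three is replaced by $M\oplus M$ through
\[
m\otimes t_i\mapsto(m,m\sigma_i),\qquad m\otimes u\mapsto(m,0)\ \text{ for the other three orderings }u.
\]
Exactly one of $xyz,yxz$ is some $t_i$, and exactly one of $zxy,zyx$ is some $t_j$. So, for $m$ in the component of the empty word,
\begin{equation}\label{twist}
(m\cdot(x\cdot y))\cdot z=(0,m\sigma_i),\qquad(m\cdot z)\cdot(x\cdot y)=(0,m\sigma_j).
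\end{equation}
Put $W=\bigotimes_BW_B$ and $C=W\oplus\bigoplus_BP_B$, graded by sets of letters. Give $C$ the following operations for each block $B$, and their transposes:
\begin{itemize}
\item For distinct $x,y\in B$: multiply the components in $P_B$ of degree $\{x\}$ of the first argument and of degree $\{y\}$ of the second.
\item For disjoint $I,J\subseteq B$ with $|J|\in\{1,2\}$, and $\gamma\in\Gamma$: take the part of the first argument which lies in $W$ and has degree $I$ in the factor $W_B$. If $|B|=3$, multiply its $M$-coordinate in that factor on the right by $\gamma$. Then act on that factor by the component in $P_B$ of degree $J$ of the second argument.
\end{itemize}

We check the hypothesis of Lemma \ref{interest}. Each triple product involves fixed degrees in the blocks concerned, and is zero unless exactly one argument $u$ lies in $W$. Operations from different blocks act on different tensor factors, so they commute. Within a block, right multiplication by $\Gamma$ commutes with all products that do not reach the top degree. The two factors $\gamma$ can therefore be collected on $u$. If the other arguments are letters, the relation
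\[
(u\cdot x)\cdot y+(u\cdot y)\cdot x+u\cdot(x\cdot y)=0
\]
expresses each of the three possible products by the other two. In the remaining case the other arguments are $x\cdot y$ and $z$, whose product is $0$. By \eqref{twist} the two remaining products turn into each other when $m$ is multiplied by $\sigma_i\sigma_j^{-1}$ or its inverse. Thus Lemma \ref{interest} applies.

\emph{The commutators.} Give $v$ the value $W$. Give every other letter $x$ as value the ideal formed by the components whose degree contains $x$. The top component of $W$ is $U\otimes U'$, where the two factors come from the unprimed and the primed blocks. We have
\[
U=(M\oplus M)\otimes\bigotimes_p\F\{a_pb_p,\,b_pa_p\},
\]
and we index the basis of the last tensor product by sets $S$ of vertices, as with the strings $[S]$.

Every monomial $vss'$ in $\iota_w$ contains each letter once. A product of homogeneous elements vanishes if their degrees overlap, so only the lowest components of the ideals contribute. The value of $vss'$ is thus $U(s)\otimes U'(s')$, where $U(s)$ is computed block by block:
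\begin{itemize}
\item $t_i$ gives $\{(m,m\sigma_i):m\in M\}$;
\item members of $\mathcal P$ give subspaces of $M\oplus0$, and members of $\mathcal Q$ give $0\oplus M$;
\item $[S]$ gives the span of $S$, and $[S;q]$ gives the span of the sum of the basis vectors $S$ and $S\cup\{q\}$.
\end{itemize}
Define a linear map $\Phi:U\to M^4$ by
\[
\Phi((m,m')\otimes S)=
\begin{cases}
m\xi_p&\text{if }S=\{p\},\\
m'\xi_q&\text{if }S=\{p,q\}\text{ for an edge from $p$ to $q$},\\
0&\text{otherwise}.
\end{cases}
\]
This makes sense because the subdivided graph has no multiple edges. Clearly $\Phi(U(s_p))=M\xi_p$. For an edge $e$ from $p$ to $q$ with gain $\sigma_i$, the space $\Phi(U(s_e))$ consists of the vectors $m\xi_p+m\sigma_i\xi_q$, so it is $M\xi_e$. Similarly $\Phi(U(t_3[\{q\};p]))$ consists of the vectors $m\xi_q+m\xi_q=0$. It follows that $\Phi(U(s))=0$ for every null string $s$.

Define $\Phi'$ on $U'$ in the same way. By \eqref{orth}, the functional $\beta\circ(\Phi\otimes\Phi')$ vanishes on the right-hand side of $\iota_w$ and not on its left-hand side.
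\end{proof}

Now allow the constants $0$ and $1$, the latter denoting the whole object. A finite system $\Sigma$ of inequalities between terms is a \emph{criterion for nilpotence} in a class of objects if every member having normal subobjects that satisfy $\Sigma$ is nilpotent. For fixed nilpotency classes of $N$ and $G/[N,N]$, Hall's hypotheses form such a system.

\begin{theorem}\label{criteria}
From a finite presentation of a group $\Gamma$ and a word $w$ one can compute a finite system $\Sigma$ such that:
\begin{enumerate}[(a)]
\item if $w=1$ in $\Gamma$, then $\Sigma$ forces nilpotency class at most $2$ in every semi-abelian category satisfying Condition \ref{cond};
\item if $w\neq1$ in $\Gamma$, then some non-nilpotent group satisfies $\Sigma$;
\item $\Sigma$ is a criterion for nilpotence of finite groups if and only if $w$ is trivial in every finite quotient of $\Gamma$.
\end{enumerate}
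Hence it is undecidable whether a system is a criterion for nilpotence, either for groups or for all algebraically coherent semi-abelian categories. The criteria for finite groups are not even recursively enumerable.
\end{theorem}
\begin{proof}
The variables are $n$, and $k_\lambda,k'_\lambda$ for the cells of $\G$. For each edge $e$ with ends $p,q$, the system says that $k_p,k_q,k_e$ are collinear and that $k'_p,k'_q,k'_e$ are collinear. It also says that
\[
k_\lambda\cdot k'_\mu\leq n\ \text{ for }(\lambda,\mu)\in\Or,\qquad n\leq n\cdot(k_{\lambda_0}\cdot k'_{\mu_0}),\qquad n\cdot n\leq0,\qquad1\cdot(1\cdot1)\leq n.
\]
Given a solution in $\nsub E$, apply Lemma \ref{frame} to the lattice of ideals of $\nsub E$. Take $x_\lambda$ to be generated by $k_\lambda$, and $y_\mu=\{x:x\cdot k'_\mu\leq n\}$. Under either hypothesis of that lemma we obtain $k_{\lambda_0}\cdot k'_{\mu_0}\leq n$. Then $n\leq n\cdot n=0$, so $1\cdot(1\cdot1)=0$. This proves (a) and the `if' part of (c).

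For (b), let $H=M^4\times M^4\times\F$ with multiplication
\[
(x,x',i)(y,y',j)=(x+y,\,x'+y',\,i+j+\beta(x,y')).
\]
It has class $2$, and $z=(0,0,1)$ is central. Let $E=N\rtimes H$, where $N=(1-z)\mathbb{F}_3H$. Since $z$ acts on $N$ as $-1$, we have $[N,K]=N\neq0$ for every normal subgroup $K$ of $E$ whose image in $H$ contains $z$. In particular $E$ is not nilpotent.

Put $n=N$. Let $k_\lambda$ and $k'_\lambda$ be the preimages of $M\xi_\lambda\times0$ and $0\times M\xi_\lambda$ under the projection $E\to M^4\times M^4$. By \eqref{orth} these satisfy $\Sigma$. If $w$ survives in a finite quotient of $\Gamma$, using that quotient in place of $\Gamma$ makes $E$ finite. This completes (c).

Undecidability follows from the unsolvability of the word problem. By Slobodskoi's theorem \cite{Slob} (see also \cite{BW}), there is a finitely presented group in which one cannot decide whether a word is trivial in every finite quotient. The words for which this fails are recursively enumerable, so those for which it holds are not.
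\end{proof}

\begin{theorem}\label{basis}
Let $\mathcal K$ be a class of objects of semi-abelian categories satisfying Condition \ref{cond}, containing all finite $2$-groups. Then no finite set of identities holding in $\mathcal K$ implies all the others.
\end{theorem}
\begin{proof}
For each $n$ we construct a semi-lattice $X_n$, with a binary operation, in which the identity of Proposition \ref{rectangle} fails. We then show that any given identity of finite $2$-groups holds in $X_n$ for all large $n$. This suffices.

Consider monomials in the letters of that identity. Call $vs$ a \emph{side} if $s$ is a link of $C_n$. Let $\mathcal Z$ consist of the monomials with a repeated letter, and the $2n+3$ sides other than $v\,l_nu'_2$. Sets of monomials can be joined by union and multiplied elementwise. Write $P\preceq Q$ if $Qs\subseteq\mathcal Z$ implies $Ps\subseteq\mathcal Z$ for every string $s$, including the empty one. This preorder is compatible with both operations; let $X_n$ be the quotient. Proposition \ref{rectangle} fails in $X_n$ when each letter is given itself as value.

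Let $\A$ be the free associative $\F$-algebra on the letters, modulo words with a repeated letter (cf.\ \cite{Milnor}). Let $G$ be the finite $2$-group of its elements with constant term $1$. Give each letter $x$ the value $1+\A x\A$, a normal subgroup of $G$. If $p$ and $q$ lie in ideals of square zero, then $[1+p,1+q]=1+pq+qp$. Write $\hat m\in\A$ for a monomial $m$ read as a Lie polynomial. It follows that the value of $m$ contains $1+\hat m$. This value is trivial if $m$ repeats a letter, and is $\{1,1+\hat m\}$ if $m$ contains each letter once.

We claim that if $m$ repeats no letter and $\hat m$ is a sum of Lie polynomials of sides, then $m$ is a side. Write $m=v(\ell_1,\dots,\ell_r)$. The words of $\hat m$ beginning with $v$ are those of $v\hat\ell_1\cdots\hat\ell_r$. So $\hat\ell_1\cdots\hat\ell_r$ is a sum of an even number of words of $C_n$. Each $\hat\ell_i$ is invariant under reversal, and in $C_n$ only the pairs $\{y,a_i\}$ and $\{z,b_j\}$ occur in both orders. Hence no $\ell_i$ has three or more letters. Since $C_n$ contains no square and has no chord, exactly one $\ell_i$ has two letters, and $m$ is a side. This proves the claim. Moreover, as $C_n$ is a cycle, the only linear relation among the Lie polynomials of sides involves all of them.

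Let $f\leq g$ hold in all finite $2$-groups. Suppose it fails in $X_n$. Then there are sets of monomials $\vec P$ and a string $s$ such that $g(\vec P)s\subseteq\mathcal Z$, while $f(\vec P)s$ contains some $m\notin\mathcal Z$. Keep in the sets $\vec P$ only the monomials used to form $m$. Then the size of $g(\vec P)s$ is at most a number $N$ depending only on $f$ and $g$.

Evaluating $f\leq g$ in $G$ shows that $\hat m$ is a sum of Lie polynomials of at most $N$ sides belonging to $\mathcal Z$. If $2n+3>N$, the preceding paragraph shows that $m$ is one of these sides. This contradicts $m\notin\mathcal Z$.
\end{proof}

\section{Groups and Lie rings}
The Jacobi identity for Lie rings has a counterpart for normal subgroups, which in turn holds in algebraically coherent categories. We end by showing that neither step is possible for identities in general. Commutators are left-normed, and $[x,y]=x^{-1}x^y$. The next theorem corresponds to the familiar Lie identity
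\[
[[a,c],[b,d]]=[a,b,c,d]+[b,c,d,a]+[c,d,a,b]+[d,a,b,c].
\]

\begin{theorem}[Four subgroups lemma]\label{four}
For normal subgroups $A,B,C,D$ of a group,
\[
[[A,C],[B,D]]\leq[A,B,C,D]\,[B,C,D,A]\,[C,D,A,B]\,[D,A,B,C].
\]
\end{theorem}
\begin{proof}
We may assume that the four subgroups on the right are trivial. The three subgroups lemma then gives, in turn,
\begin{align*}
[[D,A],[D,C,B]]&\leq[C,D,A,B]\,[D,A,B,C]=1,\\
[[A,B],[D,A,C]]&\leq[D,A,B,C]\,[A,B,C,D]=1,\\
[[D,B],[D,A,C]]&\leq[D,A,B,C]\,[[D,B,C],[D,A]]=1.
\end{align*}
The last equality uses $[D,B,C]\leq[D,C,B]\,[B,C,D]$ and the first line. Since $[D,C,A]$ centralizes $B$, the subgroup $E=[D,[A,C]]\leq[D,A,C]\,[D,C,A]$ centralizes $[A,B]$ and $[D,B]$.

Let $a,b,c,d$ belong to $A,B,C,D$, and put $\Delta(d)=d^{ca}(d^{ac})^{-1}\in E$. Set
\begin{gather*}
y=[d,a],\quad z=[d,c],\quad p=[b,a],\quad t=[d^{cb},[b,c]],\\
\alpha=[z,a],\quad\beta=[y,b],\quad\zeta=[z,b].
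\end{gather*}
By assumption $\alpha$ centralizes $B$, $\beta$ centralizes $C$, $t$ centralizes $A$, and $[p,c]$ centralizes $D$. Using $ba=abp$ and $d^{bc}=d^{cb}t$, we obtain
\begin{align*}
\Delta(d)&=d\,yz\alpha\,y^{-c}z^{-1}d^{-1},\\
d^{bca}&=(d^{cab}t)^p=(d^b\,y\beta\,z^b\alpha\,t)^p,\\
d^{bac}&=(d^{abc})^p=(d^b\,z^bt\,y^c\beta)^p.
\end{align*}
In $\Delta(d^b)=d^{bca}(d^{bac})^{-1}$ the factors $t$ cancel, and then so do the factors $\beta$. Next $z^b=z\zeta$, and $\zeta\in[D,C,B]$ commutes with $\alpha$ and $y^c$. Therefore
\[
\Delta(d^b)=(d^b\,yz\alpha\,y^{-c}z^{-1}d^{-b})^p=\Delta(d)^{dd^{-b}p}=\Delta(d),
\]
because $dd^{-b}\in[D,B]$ and $p\in[A,B]$.

This equation says that $[d,b]^{ca}=[d,b]^{ac}$, so $[c,a]$ commutes with $[d^{ac},b^{ac}]$. As $b$ and $d$ are arbitrary, $[A,C]$ centralizes $[B,D]$.
\end{proof}

\begin{example}\label{nofour}
Let $K$ be the commutative $\F$-algebra graded by the non-empty subsets of $\{a,b,c,d\}$ as follows. Products of overlapping degrees are zero. The components of degrees $\{x\}$ and $\{x,y\}$ have bases $x$ and $xy$. The component of degree $\{x,y,z\}$ is spanned by $(xy)z$, $(yz)x$ and $(zx)y$, subject only to their sum being zero. The top component has basis $\omega$. Put
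\[
((ab)c)d=((bc)d)a=((cd)a)b=((da)b)c=0,
\]
and let the other eleven products of all four letters be $\omega$. This is well defined, since for each last letter exactly one of the three products is zero.

Take as operations the restrictions of the multiplication to pairs of homogeneous components. Lemma \ref{interest} applies. For three letters, use the defining relation. For arguments $xy,z,w$, at most one of $((xy)z)w$, $((xy)w)z$ and $(xy)(zw)$ is zero, so each non-zero one equals another.

Let $A$ be the sum of the components whose degree contains $a$, and define $B,C,D$ likewise. The right-hand side in Theorem \ref{four} is then $0$, and the left-hand side is $\F\omega$. So the four subgroups lemma fails in a category of interest.
\end{example}

\begin{example}\label{lie}
Let $\pi_0,\dots,\pi_5$ be the words $123$, $213$, $231$, $321$, $312$, $132$, where the digit $j$ stands for a letter $x_j$ and indices are taken modulo $6$. Obtain $\tau_i$ from $\pi_i$ by adding $3$ to each digit. The words
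\[
\pi_0\tau_0,\ \pi_1\tau_0,\ \pi_1\tau_1,\ \pi_2\tau_1,\ \dots,\ \pi_5\tau_5,\ \pi_0\tau_5
\]
form a cycle with twelve links $s$, three of which interchange the first two letters. In a Lie ring the twelve monomials $vs$, suitably signed, sum to zero. So for ideals of a Lie ring each of them lies in the join of the other eleven. We show that this fails in a finite $2$-group.

Let $\A$ be $\F\langle v,x_1,\dots,x_6\rangle$ modulo the words containing some $x_j$ twice or $v$ three times. Let $G$ be the group generated by $1+v$ and the $1+x_j$. Give each letter as value the normal closure of the corresponding generator. Write $p\circ q=pq+qp$, with iterated products left-normed, and put
\[
Dp=(1+v)^{-1}p(1+v)+p=v\circ p+v(v\circ p).
\]
For a word or link $s=(\ell_1,\dots,\ell_r)$, read each $\ell_i$ using $\circ$, and put
\[
v_s=v\circ\ell_1\circ\dots\circ\ell_r,\qquad\theta_s=(D\ell_1)\circ\ell_2\circ\dots\circ\ell_r.
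\]
Let $s^{(j)}$ be $v_s$ with $x_j$ replaced by $v\circ x_j$.

\emph{The value of $vs$ contains $1+\theta_s$ and lies in $1+\operatorname{span}\{\theta_s,s^{(1)},\dots,s^{(6)}\}$.} Indeed, each $x_j$ generates an ideal of square zero. For $p,q$ in such ideals and $g\in G$,
\[
[1+p,1+q]=1+p\circ q,\qquad[1+p,g]=1+p+g^{-1}pg.
\]
This gives the first assertion. For the second, note that $vs$ involves all six $x_j$. Any term in which a conjugating element contributes a further $x_j$ therefore vanishes in the end. So conjugating elements may be replaced by powers of $1+v$, which act as powers of $1+D$. Thus the value lies in $1$ plus the span of the elements obtained from $\theta_s$ by replacing each $x_j$ by some $D^{k_j}x_j$. Since $D$ raises the degree in $v$, only $\theta_s$ and the $s^{(j)}$ remain.

If $s$ is the link of $u$ and $\tilde u$, then $s^{(j)}=u^{(j)}+\tilde u^{(j)}$. Also $\theta_s=\theta_u+\theta_{\tilde u}$, unless $s$ interchanges the first two letters $x,y$ of $u$. In that case the equation
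\[
(Dx)\circ y+(Dy)\circ x+D(x\circ y)=v_x\circ v_y
\]
gives $\theta_s=\theta_u+\theta_{\tilde u}+u^{(y)}$. Hence $\sum_s\theta_s$ is a sum of three elements $u^{(y)}$, with $u$ on the cycle and $y\in\{1,2,3\}$.

Consider the elements $v_p\circ v_q$, for unordered pairs of words $p,q$ which together use each digit once. They are linearly independent: the words of $v_pv_q$ beginning with $v$ are $vpvq$ and words with a longer gap between the two letters $v$. For each $i$ choose an $\F$-valued function $b_i$ on two-letter words in $1,2,3$ such that
\[
b_i(xy)=1\quad\text{and}\quad b_i(xz)+b_i(yz)=1\qquad\text{whenever }xyz\in\{\pi_i,\pi_{i+1}\}.
\]
For a pair $\{xyz,yxz\}$ take the support $\{xy,yx,xz\}$, and for a pair $\{xyz,xzy\}$ take $\{xy,xz\}$. Define a functional $\psi$ by
\[
\psi(v_{xy\tau_i}\circ v_z)=b_i(xy),\qquad\psi(v_{xyz\tau_i}\circ v)=1,
\]
for all $i$ and all orderings $xyz$ of $123$, and by $0$ on the other $v_p\circ v_q$.

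If $u=u_1ju_2$, the Leibniz rule gives $u^{(j)}=\sum v_{u_1p}\circ v_{jq}$, summed over the splittings of $u_2$ into complementary subwords $p,q$. For $u=xyz\tau_i$ on the cycle we find
\begin{align*}
\psi(u^{(z)})&=b_i(xy)=1,\\
\psi(u^{(y)})&=b_i(xz)+b_i(yz)=1,\\
\psi(u^{(x)})&=b_i(xy)+b_i(xz)+b_i(yz)+1=1,
\end{align*}
and $\psi(u^{(j)})=0$ for $j\geq4$. So $\psi$ vanishes on every $s^{(j)}$ with $s$ a link of the cycle, whereas $\psi(\sum_s\theta_s)=1$.

Suppose the value of one $vs_0$ lay in the product of the other eleven. Then $\theta_{s_0}$ would be a linear combination of the other $\theta_s$ and of elements $s^{(j)}$. Comparing terms of degree one in $v$ shows that all eleven $\theta_s$ occur. So $\sum_s\theta_s$ would lie in the span of the $s^{(j)}$, and applying $\psi$ gives a contradiction.
\end{example}

\end{document}
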